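\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\rit{{\mathbb R}}
\def\eps{\varepsilon}
\def\Ray{\mathrm{Ray}_c}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\centerline{\Large \bf A short proof of inviscid damping}

\bigskip

\centerline{\Large \bf and vorticity depletion near a shear layer}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsubsection*{Abstract}

We give a short, self-contained proof of the theorem of D. Bian and E. Grenier on the large time behaviour of the linearized Euler equations near a non-monotonic shear layer in the half plane. One weighted estimate, obtained by compactness, is applied to the resolvent and then to its derivative along a vector field. Vorticity depletion follows from one integration across the extremal layer. No Green function and no local expansion of the solutions of Rayleigh equation is needed. The original statement has to be made precise on a few points, which we list.


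\section{Introduction}

We consider the Euler equations in the half plane $y\ge0$, linearized at a shear layer $(U(y),0)$:
\beq \label{Euler}
\partial_t v+U\partial_xv+(U'v_2,0)+\nabla p=0,\qquad \nabla\cdot v=0,\qquad v_2|_{y=0}=0 .
\eeq
The profile $U$ has a limit $U_+$ at infinity and may have finitely many nondegenerate extrema, called extremal layers. Typical examples are $1-e^{-y}$ and $ye^{-y}$.

\medskip

F. Bouchet and H. Morita \cite{BM} predicted that extrema do not slow down the decay of the velocity, because the limiting vorticity vanishes there. D. Wei, Z. Zhang and W. Zhao \cite{WZZ19} proved this ``vorticity depletion'' in a channel, with decay rates for symmetric flows. A. Ionescu, S. Iyer and H. Jia \cite{IIJ} removed the symmetry and showed that the vanishing is of order at least $7/4$. D. Bian and E. Grenier \cite{BG} then treated the half plane, with unstable and embedded eigenvalues, and reached the order $2$ up to a logarithm for $C^2$ data. On the torus, for smoother data and without eigenvalues, sharp rates with no logarithm are now known. They were obtained in \cite{CJWZ} for Kolmogorov flow, and by R. Beekie, S. Chen and H. Jia \cite{BCJ} for general profiles with two extrema.

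The proofs for general profiles describe the singularities of the resolvent in detail. In \cite{BG}, a basis of solutions is expanded near each type of point and assembled into a Green function. In \cite{IIJ,BCJ}, a modified Green function is built, and explicit singular terms are subtracted from the derivatives in the phase speed $c$.

\medskip

Our aim is to prove the theorem of \cite{BG} without such a description. The proof has three steps.
\begin{enumerate}
\item One weighted bound for Rayleigh equation covers critical layers, extremal layers and infinity (Proposition \ref{main}).
\item The commutator of Rayleigh operator with a suitable vector field has no first order term. The same bound therefore controls the derivative in $c$, and this gives the decay in time.
\item The depletion rate is read off an exact identity (Section \ref{secdep}).
\end{enumerate}

Several ingredients are borrowed. The use of blow-up and compactness to bound the resolvent comes from \cite{WZZ19}, and we conclude it with Rayleigh's inflection point argument \cite{DR}. The length scale near an extremum and the subtraction of $\omega^0/U''$ are used in \cite{IIJ,BG,BCJ}. Differentiation along the critical layer appears in \cite{WZZ18,BCV,WZZhu,BCJ}, and the zeroth order term of our vector field is that of the classical Liouville transformation. The solvability of the equation at zero wavenumber is exploited in \cite{BG,BCJ}. Our contribution is the choice of a weight and a vector field for which a single estimate suffices.

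\subsubsection*{Notation}

We write $f\lesssim g$ for $|f|\le Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. We set $\langle t\rangle=1+|t|$ and $\rit^+=[0,\infty)$. Primes on functions of $y$ are derivatives in $y$. We use Perron's theorem: if $Q$ is continuous and tends to $\mu^2>0$ at infinity, then $\phi'/\phi\to\pm\mu$ for every nonzero solution of $\phi''=Q\phi$.


\section{Setup and main result}

We fix a horizontal wavenumber $\alpha>0$; negative $\alpha$ follow by conjugation. With $\tau=\alpha t$, the Fourier coefficients of the vorticity and of the stream function satisfy
\beq \label{evol}
\partial_\tau\omega+iU\omega+iU''\psi=0,\qquad \omega=\alpha^2\psi-\psi'',\qquad \psi|_{y=0}=0,
\eeq
with initial vorticity $\omega^0$. The assumptions on the profile are as follows.

\medskip

\noindent Assumption (A1): {\it $U$ is smooth, $U(0)=0$ and $U'(0)\ne0$. It converges exponentially to $U_+$, in the sense that $U''/U'\to-\beta<0$ and $U^{(j)}=O(U')$ for all $j\ge 1$ as $y\to\infty$.}

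\medskip

\noindent Assumption (A2): {\it $U'$ has finitely many zeros $y^l$. At each of them $U''\neq0$, and the extremal velocities $U(y^l)$ are distinct.}

\medskip

The operator ${\cal L}\omega=U\omega+U''\psi$ is bounded on $L^\infty(\rit^+)$, and is a compact perturbation of the multiplication by $U$. By the analytic Fredholm theorem, its resolvent is meromorphic in $\Im c>0$, with poles of finite rank at the eigenvalues. Hence $\hat\psi(y,c)=\int_0^\infty e^{ic\tau}\psi\,d\tau$ extends meromorphically to $\Im c>0$, with values in $W^{2,\infty}$. It is holomorphic near $c=\infty$ and vanishes there. It solves Rayleigh equation
\beq \label{Ray}
\Ray\hat\psi:=(U-c)(\hat\psi''-\alpha^2\hat\psi)-U''\hat\psi=i\omega^0,\qquad \hat\psi(0,c)=0 .
\eeq

For real $c$, we read $1/(U-c)$ as $1/(U-c-i0)$; see Section \ref{seccrit}. If $c=U(y^l)$, the equation is only imposed for $y\ne y^l$. A real $c$ is an eigenvalue if $\Ray\phi=0$ has a nonzero bounded solution with $\phi(0)=0$. For $c\ne U_+$, let $\psi_-(y,c)$ be the homogeneous solution equivalent to $e^{-\alpha y}$ at infinity.

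\medskip

\noindent Assumption (A3): {\it Neither the extremal velocities nor $U_+$ are eigenvalues.}

\medskip

\noindent Assumption (A4): {\it There are finitely many real eigenvalues $c_k$, and they are simple: $\psi_-(0,c)/(c-c_k)$ has a nonzero limit as $c\to c_k$, $\Im c>0$.}

\medskip

In terms of $\xi=\phi/(U-c)$, the homogeneous equation is
\beq \label{xi}
\bigl((U-c)^2\xi'\bigr)'=\alpha^2(U-c)^2\xi .
\eeq
Integrating against $\bar\xi$ shows that a real $c$ is not an eigenvalue if $U-c$ keeps one sign. So the $c_k$ are embedded in the range of $U$, and (A3) holds for the two examples above.

Let $\phi_k$ be the eigenfunction of $c_k$. Let $S$ be the finite set of points where, for some $k$, $U=c_k$ and $U''\phi_k\ne0$. It contains neither $0$ nor an extremal layer.

\begin{theorem} \label{theo} (Asymptotic behaviour) \\
Assume (A1)--(A4). Let $\omega^0$ be a $C^2$ function which decays exponentially, together with its first two derivatives. Then
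$$
\psi=\psi^{modes}+\psi^{decay},\qquad
\omega=\omega^{modes}+\omega^\infty(y)e^{-i\alpha U(y)t}+\omega^{remain},
$$
where $\psi^{modes}$ is a finite sum of (generalized) eigenmodes with $\Im c\ge0$, and $\omega^{modes}$ is its vorticity. On every compact set $K\subset\rit^+\setminus S$, for some $\kappa>0$ and all $t\ge0$,
\beq \label{res1}
|\psi^{decay}|+|\partial_y\psi^{decay}|\lesssim\langle\alpha t\rangle^{-1},
\eeq
\beq \label{res2}
|\omega^{remain}|\lesssim\langle\alpha t\rangle^{-\kappa}.
\eeq
Moreover $\omega^\infty(y^l)=0$ and, near each extremal layer,
\beq \label{res3}
|\omega^\infty(y)|\lesssim|y-y^l|^2\,\bigl|\log|y-y^l|\bigr| .
\eeq
\end{theorem}

These bounds imply those of \cite[Theorem 2.1]{BG}. There, (\ref{res1}) and (\ref{res2}) carry an extra factor which is logarithmic at the extremal layers, and the rate in (\ref{res2}) is $\langle\log\alpha t\rangle^{-1}$. (Section 5.2 of \cite{BG} asserts a rate $t^{-1}$ for the remainder. This is not part of their theorem, and we do not prove it.) As in \cite{BG}, the estimates concern bounded $y$.

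Our wording differs from theirs on the following points.

\begin{itemize}
\item In \cite{BG}, (A1) only asks that $U$ and $U''$ converge exponentially, but their Section 3.4 uses an exact rate $\beta$. We spell this out and add bounds on the higher derivatives. With no such condition the theorem is false, as the Appendix shows.

\item In \cite{BG}, (A3) is a lower bound on $\psi_-(0,c)$ near the extremal velocities, whose stated meaning is that they are not eigenvalues. We assume this meaning, and do not claim that the lower bound implies it. We also exclude $U_+$, where the normalization of $\psi_-$ used in (A4) is lost.

\item The set $S$ must be removed. At such a point $\phi_k'$ is unbounded, by (\ref{syst}) below, while $\partial_y\psi$ is bounded. So (\ref{res1}) fails there whenever the mode is present. The flux argument of Lemma \ref{liouville} shows that $S$ is empty unless $U''$ takes both signs on some $U^{-1}(c_k)$.

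\item The decay of $\omega^0$ is understood in $C^2$. Multiple unstable eigenvalues are allowed, and may bring polynomial factors in $t$ into $\psi^{modes}$.
\end{itemize}

Section 3 contains the estimates on Rayleigh equation. We deduce (\ref{res1}) in Section 4, and the statements on the vorticity in Section 5. The Appendix is not used in the proof.


\section{Study of Rayleigh equation}

\subsection{Near a critical point} \label{seccrit}

Let $V$ be a smooth function on a compact interval. Assume that $\Im V$ is a constant $\le0$, and that $V$ and $V'$ have no common zero. Consider
\beq \label{model}
V(\phi''-\lambda^2\phi)-V''\phi=f .
\eeq
Put $\zeta=V''\phi+f$, $\ell=\log V$ with $\arg V\in[-\pi,0]$, and
$$
a={V'\over|V|^2+V'^2},\qquad b=-{\overline V\over|V|^2+V'^2}.
$$
Then $1/V=a\ell'-b$, so that (\ref{model}) is equivalent to
\beq \label{syst}
\phi'=q+a\zeta\ell,\qquad q'=\lambda^2\phi-b\zeta-(a\zeta)'\ell .
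\eeq
After substituting $\phi'$ in the second equation, this is a linear system for $(\phi,q)$ whose coefficients are polynomials in $\ell$. They are integrable even if $V$ vanishes. In that case we take (\ref{syst}) as the meaning of (\ref{model}), which amounts to dividing by $V-i0$.

If $V$ converges in $C^3$, then $\ell$ converges in every $L^p$ with $p<\infty$. So the Cauchy problem for (\ref{syst}) has a unique solution, which depends continuously on $V$.

\begin{lemma} \label{local}
Suppose that $\lambda$, $\|V\|_{C^3}$, $(|V|+|V'|)^{-1}$, $|\phi|$ and $|f|+|f'|/(1+|\ell|)$ are bounded by $M$. Then $|\phi'|\le C(M)(1+|\ell|)$.

Suppose that, along a sequence satisfying these bounds, $\lambda$ converges, $V$ converges in $C^3$, and the last quantity tends to $0$ uniformly. Then a subsequence of the $\phi$ converges uniformly to a solution of the limiting homogeneous equation.
\end{lemma}

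\begin{proof}
Each $L^p$ norm of $\ell$, $p<\infty$, is bounded in terms of $M$, and
$$
q'=-aV''\ell\,q+O\bigl((1+|\ell|)^2\bigr),\qquad \phi'=q+O(1+|\ell|).
$$
On any subinterval of small fixed length, the first relation bounds the oscillation of $q$ by $\frac12\sup|q|+C$, and the second bounds the mean of $q$. Hence $q$ is bounded, which is the first claim. Then $(\phi,q)$ is bounded in $H^1$, and we pass to the limit in (\ref{syst}) by Ascoli's theorem.
\end{proof}

\subsection{Near an extremal point and at infinity}

After rescaling, the profile is a parabola near an extremum and an exponential at infinity. Neither carries a mode.

\begin{lemma} \label{liouville}
Let $A\in\rit$, $\Im B\le0$, $(A,B)\ne(0,0)$ and $0\le\eps<1/2$. Let $\phi$ solve (\ref{model}) with $f=0$ on $\rit$, in one of the following cases.

(a) $V=Az^2+B$ with $A\ne0$, $\lambda=0$, and $|\phi|\lesssim(z^2+|B|)^{1/2+\eps}$. If $B=0$, the point $z=0$ is removed.

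(b) $V=Ae^{-\beta z}+B$, $\lambda=\alpha$, and $|\phi|\lesssim(|A|e^{-\beta z}+|B|)^{\eps-1}$.

\noindent Then $\phi=0$.
\end{lemma}

\begin{proof}
Suppose $AB=0$. In case (a), $\phi$ is a combination of $z^2$ and $z^{-1}$ on each half line. In case (b), it is a combination of $e^{\pm\alpha z}$ if $A=0$, and of $e^{\pm\sqrt{\alpha^2+\beta^2}\,z}$ if $B=0$. The bounds exclude all these.

Suppose $AB\ne0$. Then $\phi$ and $\phi'$ tend to $0$ at $\pm\infty$. Indeed, in case (a) the solutions near each end are spanned by $V$ and $V\int_z^{\pm\infty}V^{-2}=O(1/z)$, and the bound excludes $V$. In case (b), $\phi$ is bounded and Perron's theorem applies.

The flux $\Im(\bar\phi\phi')$ therefore vanishes at both ends. If $\Im V<0$, its derivative is $-V''\,\Im V\,|\phi|^2/|V|^2$. This has one sign, so $\phi=0$.

If $V$ is real, the flux is constant except at the zeros of $V$. By (\ref{syst}) it jumps there by $\pi V''|\phi|^2/|V'|$. These jumps have one sign, so $\phi$ vanishes at the zeros of $V$. To the left of the first zero (on all of $\rit$ if there is none) we have $V''/V>0$. There $|\phi|^2$ is convex and vanishes at both ends, hence is zero. Uniqueness for (\ref{syst}) gives $\phi=0$ everywhere.
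\end{proof}

\subsection{A uniform estimate}

We fix a real $c_0$. In the rest of Section 3, $\Im c>0$ and $\delta=|c-c_0|$ is small. If $c_0=U(y_0)$ for an extremal layer $y_0$, we define $\rho>0$ by
$$
\rho^{-2}=1+{1\over\delta+|y-y_0|^2} .
$$
Otherwise we take $\rho=1$. We then set
$$
m=\bigl(|U-c|^2+\rho^2U'^2\bigr)^{1/2},\qquad
\Lambda=1+\log{m\over|U-c|},\qquad
[\phi]=|\phi|+{\rho\,|\phi'|\over\Lambda}.
$$
Thus $\rho$ is the local length scale, and $m$ is the size of $U-c$ on that scale.

By (A2), $m\approx\rho^2$ for bounded $y$. For large $y$, (A1) gives $m\approx\delta+|U'|$ if $c_0=U_+$, and $m\approx1$ otherwise. In all cases $|\rho'|\le1$ and, for $j\ge0$,
\beq \label{symb}
\delta\lesssim m\lesssim1,\qquad
|\partial_y^j\rho|\lesssim\rho^{1-j},\qquad
|\partial_y^j(U-c)|+|\partial_y^jm|\lesssim m\rho^{-j}.
\eeq

\begin{proposition} \label{main}
Let $0\le\eps<1/2$. Let $y_*\ge0$ be a non-extremal point such that the homogeneous equation at $c_0$ has no nonzero bounded solution vanishing at $y_*$. Then, uniformly for small $\delta$, every bounded solution of $\Ray\phi=f$ on $\rit^+$ satisfies
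\beq \label{lap}
\sup_y{[\phi]\over\rho^3m^{\eps-1}}\lesssim|\phi(y_*)|+\sup_y{[f]\over\rho\,m^\eps}.
\eeq
\end{proposition}

\begin{proof}
Let $w=\rho^3m^{\eps-1}$. Given $y_1$, put $y=y_1+\rho(y_1)z$ and $V=(U-c)/m(y_1)$. Then $\phi/w(y_1)$ solves (\ref{model}) with $\lambda=\alpha\rho(y_1)$ and right-hand side $f/(\rho m^\eps)(y_1)$. By (\ref{symb}), Lemma \ref{local} applies on $0\le z\le1/2$, uniformly in $y_1$ and $c$. So it is enough to bound $|\phi|/w$.

If this is impossible, there are $c_n\to c_0$ and solutions $\phi_n$ with $\sup|\phi_n|/w_n=1$, for which the right-hand side of (\ref{lap}) tends to $0$. Choose $y_n$ with $|\phi_n(y_n)|\ge w_n(y_n)/2$. Along a subsequence, one of three cases occurs. In each of them Lemma \ref{local} provides a nonzero limit.

\smallskip

{\it Case 1: $y_n$ has a finite limit other than $y_0$.} Then $\phi_n$ converges to a nonzero homogeneous solution $\phi$ at $c_0$, with $\phi(y_*)=0$ and $|\phi|\le\lim w_n$. If $c_0\ne U_+$, this shows that $\phi$ is bounded. If $c_0=U_+$, it gives $|\phi|\lesssim|U'|^{-1}=e^{(\beta+o(1))y}$ at infinity. Since $\alpha^2+U''/(U-U_+)\to\alpha^2+\beta^2>\beta^2$, Perron's theorem shows again that $\phi$ is bounded. This contradicts the hypothesis.

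\smallskip

{\it Case 2: $y_n\to y_0$.} Let $s_n^2=|c_n-c_0|+|y_n-y_0|^2$. Then
$$
s_n^{-2}\bigl(U(y_0+s_nz)-c_n\bigr)\to Az^2+B,\qquad (y_n-y_0)/s_n\to z_\infty,
$$
with $A=U''(y_0)/2$ and $z_\infty^2+|B|=1$. Near $y_0$ we have $w\approx\rho^{1+2\eps}$. Hence $\phi_n(y_0+s_nz)/w_n(y_n)$ converges to a function as in Lemma \ref{liouville}(a), which is nonzero at $z_\infty$. This is impossible.

\smallskip

{\it Case 3: $y_n\to\infty$.} By (A1), $(U(y_n+z)-c_n)/m_n(y_n)\to Ae^{-\beta z}+B$ with $(A,B)\neq(0,0)$. Hence $\phi_n(y_n+z)/w_n(y_n)$ converges to a function as in Lemma \ref{liouville}(b), which is nonzero at $0$. This is impossible too.
\end{proof}

\subsection{Differentiation in $c$}

Let $a$ and $b$ satisfy $aU'-1=b\,(U-c)$, and define
$$
X=\partial_c+a\partial_y-{a'\over2}.
$$
We have $(\partial_c+a\partial_y)(U-c)=b\,(U-c)$ and $(X\phi)''=X(\phi'')+2a'\phi''-a'''\phi/2$. Therefore $\Ray\phi=f$ implies
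\beq \label{comm}
\Ray(X\phi)=Xf+(2a'-b)f+\theta\phi,
\eeq
where
$$
\theta=aU'''+(2a'-b)U''+(U-c)\Bigl(2\alpha^2a'-{a'''\over2}\Bigr).
$$
No derivative of $\phi$ appears on the right of (\ref{comm}). So (\ref{lap}) can be applied again.

The following definition records what the decay in time requires. Fix a compact set $K\subset\rit^+$. We call $\phi(y,c)$ {\it tame near $c_0$} if
$$
\partial_c\phi'={h\over U-c}+r,
$$
where $\phi$, $\phi'$, $\partial_c\phi$, $h$, $\partial_ch$ and $r$ are bounded in $L^p(I+i\eta)$, uniformly for $y\in K$ and small $\eta>0$. Here $p>1$, $I$ is an open interval containing $c_0$, and $\partial_c$ is taken along $I+i\eta$.

\begin{proposition} \label{tame}
Let $0<\eps<1/2$ and let $y_*$ be as in Proposition \ref{main}. Let $\phi$ be holomorphic in $c$ with values in $W^{1,\infty}$. Assume that $\phi(y_*)=0$ and that $f=\Ray\phi$ satisfies
\beq \label{hypf}
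|\partial_y^jf|\lesssim\rho^{1-j}m^\eps\quad(j\le2),\qquad
|\partial_y^j\partial_cf|\lesssim\rho^{1-j}m^{\eps-1}\quad(j\le1).
\eeq
Then $[\phi]\lesssim\rho^{1+2\eps}$ on $K$, and $\phi$ is tame near $c_0$.
\end{proposition}

\begin{proof}
By (\ref{lap}), $[\phi]\lesssim\rho^3m^{\eps-1}$, which is the first claim. We choose
$$
a={\rho^2U'\over m^2},\qquad b=-{\overline{U-c}\over m^2}.
$$
By (\ref{symb}),
$$
|\partial_y^ja|\lesssim\rho^{1-j}m^{-1},\qquad|\partial_y^jb|\lesssim\rho^{-j}m^{-1},\qquad|\partial_y^j\theta|\lesssim\rho^{-2-j}.
$$
Hence (\ref{comm}) gives $[\Ray(X\phi)]\lesssim\rho m^{\eps-1}\lesssim\delta^{\eps-1}\rho$. Also $|X\phi(y_*)|=|a\phi'(y_*)|\lesssim\Lambda(y_*)\lesssim\delta^{\eps-1}$. Applying (\ref{lap}) with exponent $0$, we get
$$
[X\phi]\lesssim\delta^{\eps-1}\rho^3m^{-1}.
$$
On $K$ we have $m\approx\rho^2$ and $\rho^{2\eps-2}\lesssim\delta^{\eps-1}$. Thus
$$
\partial_c\phi=X\phi-a\phi'+\tfrac12a'\phi=O(\rho\,\delta^{\eps-1}\Lambda),
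$$
$$
\partial_c\phi'+a\phi''=(X\phi)'-\tfrac12a'\phi'+\tfrac12a''\phi=O(\delta^{\eps-1}\Lambda).
$$
By Rayleigh equation, $a\phi''=\alpha^2a\phi-h/(U-c)$ with $h=-a(U''\phi+f)$. Both $a\phi$ and $h$ are bounded. Since $|\partial_ca|\lesssim\rho^{-3}$ on $K$, we also have $|\partial_ch|\lesssim\delta^{\eps-1}\Lambda$.

It remains to note that $\delta^{\eps-1}\Lambda$ is bounded in $L^p(I+i\eta)$ when $p(1-\eps)<1$.
\end{proof}

\begin{corollary} \label{regular}
Suppose that $c_0$ is not an eigenvalue. Then there is no eigenvalue with $\Im c>0$ near $c_0$, and $\hat\psi$ is tame near $c_0$. On $K$, $|\hat\psi|\lesssim1$ and $|\hat\psi'|\lesssim\Lambda$. If $c_0$ is an extremal velocity, then $i\omega^0+U''\hat\psi\to0$ at $y=y_0$ as $c\to c_0$.
\end{corollary}

\begin{proof}
We take $y_*=0$. The first claim is (\ref{lap}) with $f=0$.

If $c_0$ is extremal, choose $\chi\in C_c^\infty(0,\infty)$ with $i\omega^0+U''\chi=O(|y-y_0|^2)$. Otherwise let $\chi=0$. Then $\phi=\hat\psi-\chi$ solves Rayleigh equation with
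$$
f=i\omega^0+U''\chi-(U-c)(\chi''-\alpha^2\chi).
$$
For bounded $y$, $|\partial_y^jf|\lesssim\rho^{2-j}$ for $j\le2$. For large $y$, $f=i\omega^0$ and its first two derivatives are $O(|U'|^\eps)$ if $\eps$ is small. Finally $\partial_cf$ is a fixed test function. So (\ref{hypf}) holds, and Proposition \ref{tame} gives the other claims.
\end{proof}

\subsection{Near an embedded eigenvalue}

This subsection is not needed if there is no real eigenvalue.

\begin{proposition} \label{embedded}
Let $c_0$ be a real eigenvalue, with eigenfunction $\phi_0$, and let $K\cap S=\emptyset$. Then there is no eigenvalue with $\Im c>0$ near $c_0$. Moreover, for some constants $e_0$ and $e_1$,
$$
\hat\psi-\Bigl({e_0\over c-c_0}+e_1\log(c-c_0)\Bigr)\phi_0
$$
is tame near $c_0$.
\end{proposition}

\begin{proof}
By (A3), $\rho=1$, $m\approx1$, and $Z=U^{-1}(c_0)$ is finite. The function $\phi_0$ is smooth outside $S$. Indeed, at a point $y_1\in Z\setminus S$, either $U''/(U-c_0)$ is smooth, or $\phi_0(y_1)=0$. In the second case $\phi_0'$ is continuous by (\ref{syst}), and we bootstrap using $\phi_0(y)/(y-y_1)=\int_0^1\phi_0'(y_1+s(y-y_1))\,ds$.

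\smallskip

{\it Step 1: two tame functions.} Take $y_*$ beyond $Z$, so large that $|U''/(U-c)|\le\alpha^2/2$ on $[y_*,\infty)$. The Dirichlet problem on this half line is uniquely solvable by a Neumann series, so Proposition \ref{main} applies. Continuing solutions to the left, we obtain bounded functions $\phi_*$ and $\phi_-$, holomorphic in $c$, with
$$
\Ray\phi_*=i\omega^0,\quad\phi_*(y_*)=0,\qquad\Ray\phi_-=0,\quad\phi_-(y_*)=1 .
$$
We normalize $\phi_0=\phi_-(\cdot,c_0)$ and put $R=(\phi_--\phi_0)/(c-c_0)$. Let $\chi\in C_c^\infty(\rit^+\setminus S)$ be equal to $1$ near $K\cup\{0\}$, with $\chi'=0$ near $Z$.

We now use (\ref{comm}) with a smooth $a$ independent of $c$. We take it equal to $1/U'$ near $Z$, and supported in small intervals $J$ around the points of $Z$. All the derivatives of $b$ and $\theta$ are then bounded. By induction, (\ref{comm}) and (\ref{lap}) give $[X^j\phi_-]\lesssim1$ for every $j$.

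Near the support of $\chi'$ we have $X=\partial_c$, and the equation is regular. So $\phi_-$, and hence $R$, is bounded there with all its derivatives in $y$ and $c$. The same is then true on $\rit^+$ of
$$
\Ray(\chi R)=\chi(\phi_0''-\alpha^2\phi_0)+(U-c)(2\chi'R'+\chi''R).
$$
By Proposition \ref{tame}, $\phi_*$ and $\chi R$ are tame.

\smallskip

{\it Step 2: their traces on the wall.} Let $\phi$ be $\phi_*$ or $\chi R$, and let $f=\Ray\phi$. We claim that $E(c)=\phi(0,c)$ satisfies
\beq \label{trace}
\partial_cE=O(|\log\delta|),\qquad\partial_c^2E={\hbox{const}\over c-c_0}+O_{L^2}(1),
\eeq
where $O_{L^2}(1)$ is bounded in $L^2(I+i\eta)$, uniformly in $\eta$.

By (\ref{comm}) and (\ref{lap}), $[\phi]+[X\phi]\lesssim1$, and $\Ray(X^2\phi)=a^2f''+f_2$ with $[f_2]\lesssim1$. For $\chi R$, this gives $|X^2\phi|\lesssim1$. For $\phi_*$, the function $f''$ is only continuous, and we introduce
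$$
\Phi(y)=\int_y^\infty(x-y)\,{a^2f''\over U-c}(x)\,dx,\qquad
H(c)=1+\sum_J\Bigl|\int_J{a^2f''\over U-c}\,dx\Bigr| .
$$
Changing variables to $U(x)$ and using Plancherel's theorem, $H=O_{L^2}(1)$.

A point $y\in J$ cuts $J$ into two parts. On one of them $|U(x)-c|\gtrsim|U(y)-c|+|x-y|$, so the integral over that part is $O(\Lambda(y))$. Hence $|\Phi'|\lesssim H+\Lambda$, and $[\Phi]\lesssim H$. Since
$$
\Ray(X^2\phi-\Phi)=f_2+\bigl(\alpha^2(U-c)+U''\bigr)\Phi,
$$
(\ref{lap}) gives $|X^2\phi|\lesssim H$.

The operator $Y=a\partial_y-a'/2$ commutes with $X$, and $\partial_c=X-Y$. In both cases we therefore have
$$
\partial_c\phi=O(\Lambda),\qquad
\partial_c^2\phi=X^2\phi-2YX\phi+Y^2\phi=a^2\phi''+O(H+\Lambda).
$$
At $y=0$, $\Lambda\lesssim|\log\delta|$. If $c_0\ne0$ then $a(0)=0$, and (\ref{trace}) follows. If $c_0=0$, then $\phi''=\alpha^2\phi-(U''\phi+f)/c$ at $y=0$. The numerator is a constant plus $O(\delta|\log\delta|)$, and (\ref{trace}) follows again.

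\smallskip

{\it Step 3: conclusion.} By (A4), $R(0,c)=\phi_-(0,c)/(c-c_0)$ stays away from $0$. So there is no eigenvalue nearby, and the quotient $E=-\phi_*(0,c)/R(0,c)$ also satisfies (\ref{trace}), with some constant $e_1$. Let $e_0$ be its limit at $c_0$, and let $F=E-e_1(c-c_0)\log(c-c_0)$. Then
$$
{E\over c-c_0}={e_0\over c-c_0}+e_1\log(c-c_0)+E_1,\qquad
E_1=\int_0^1(\partial_cF)\bigl(c_0+s(c-c_0)\bigr)\,ds .
$$
We have $\partial_cF=O(|\log\delta|)$ and $\partial_c^2F=O_{L^2}(1)$. By Minkowski's inequality, $E_1$ and $\partial_cE_1$ are $O_{L^2}(1)$. Finally
$$
\hat\psi=\phi_*+{E\over c-c_0}\,\phi_-=\phi_*+ER+{E\over c-c_0}\,\phi_0 .
$$
On $K$, the functions $\phi_*$ and $E_1\phi_0$ are tame. So is $ER$, with a smaller $p$, by H\"older's inequality.
\end{proof}


\section{Asymptotic behaviour of the stream function}

We now prove (\ref{res1}). Fix a compact set $K\subset\rit^+\setminus S$.

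The poles of $\hat\psi$ in $\Im c>0$ are isolated and bounded. They do not accumulate on the real axis, by Corollary \ref{regular} and Proposition \ref{embedded}. So there are finitely many of them. We define $\psi^{modes}$ through its Laplace transform: this is the sum of the principal parts at these poles and of the terms $e_0\phi_0/(c-c_0)$, one for each real eigenvalue. Thus $\psi^{modes}$ is a finite sum of generalized eigenmodes, and it solves (\ref{evol}) outside $S$. We put $\psi^{decay}=\psi-\psi^{modes}$.

Let $\psi^{log}$ be the sum, over the real eigenvalues, of the functions
\beq \label{psilog}
-e_1\,\phi_0(y)\,e^{-ic_0\tau}\,{1-e^{-\tau}\over\tau},
\eeq
whose transforms are $e_1\phi_0\log\frac{c-c_0}{c-c_0+i}$. It clearly satisfies (\ref{res1}). It remains to study $\psi_1=\psi^{decay}-\psi^{log}$ for $\tau\ge1$.

The transform $\hat\psi_1$ is holomorphic in $\Im c>0$ and tame near every real point. It is also holomorphic near $c=\infty$, where it vanishes. We use a finite partition of unity in $\Re c$. It gives $p\in(1,2]$ such that, on the whole line $\Im c=\eta$, uniformly for $y\in K$ and small $\eta$:
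\begin{itemize}
\item $\partial_c\hat\psi_1$ is bounded in $L^1\cap L^p$;
\item $\partial_c\hat\psi_1'=h/(U-c)+r$, with $h$ bounded in $W^{1,p}$ and $r$ bounded in $L^1$.
\end{itemize}
By Laplace inversion and Cauchy's theorem, for every $\eta>0$,
\beq \label{inv}
\tau\,\psi_1(\tau,y)={1\over2i\pi}\int_{\Im c=\eta}e^{-ic\tau}\,\partial_c\hat\psi_1(y,c)\,dc ,
\eeq
and the same formula holds for $\psi_1'$. Letting $\eta\to0$ gives $|\tau\psi_1|\lesssim1$.

By the Hausdorff--Young and H\"older inequalities, the Fourier transform of $h$ is bounded in $L^1$. That of $1/(U-c)$ is bounded by $2\pi$. Their convolution is thus bounded, and $|\tau\psi_1'|\lesssim1$. This proves (\ref{res1}).

The Hausdorff--Young inequality, applied to (\ref{inv}), also bounds $\tau\psi_1$ in $L^{p'}(d\tau)$, where $p'=p/(p-1)$. By H\"older's inequality,
\beq \label{tail}
\int_\tau^\infty|\psi_1(s,y)|\,ds\lesssim\tau^{-\kappa},\qquad\kappa=1/p' .
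\eeq


\section{Behaviour of the vorticity}

\subsection{Vorticity depletion} \label{secdep}

Let $\zeta=i\omega^0+U''\hat\psi$, so that $\hat\omega=-\zeta/(U-c)$.

\begin{proposition} \label{depletion}
Let $y_0$ be an extremal layer. For $y\ne y_0$ close to $y_0$,
$$
\limsup_{\eta\to0^+}|\zeta(y,U(y)+i\eta)|\lesssim|y-y_0|^2\,\bigl|\log|y-y_0|\bigr| .
$$
\end{proposition}

\begin{proof}
Let $J_-=[y_0-\sigma,y_0]$ and $J_+=[y_0,y_0+\sigma]$, where $\sigma$ is fixed and so small that $U''\ne0$ on $J_-\cup J_+$. Put
$$
\varphi={\zeta\over U''},\qquad P=(U-c)\varphi'-U'\varphi,\qquad g=\alpha^2\hat\psi+\Bigl({i\omega^0\over U''}\Bigr)''.
$$
By Corollary \ref{regular}, $\varphi$ and $g$ are bounded uniformly for $c$ near $U(y_0)$. Rayleigh equation becomes
\beq \label{pressure}
\Bigl({\varphi\over U-c}\Bigr)'={P\over(U-c)^2},\qquad P'=(U-c)\,g .
\eeq
Let $y_\pm\in J_\pm$ be two points near $y_0$ with the same velocity. Take $c=U(y_\pm)+i\eta$, and let $d=y_+-y_0\approx y_0-y_-$. Since $U$ is monotonic on $J_\pm$, we have there
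$$
|P(y)-P(y_\pm)|\lesssim|y-y_\pm|\,|U(y)-c|,\qquad
|U(y)-c|\gtrsim|y-y_\pm|\,(|y-y_0|+d).
$$
Thus $(P-P(y_\pm))/(U-c)^2=O\bigl((|y-y_0|+d)^{-1}\bigr)$ on $J_\pm$. Integrating the first equation of (\ref{pressure}) over $J_-\cup J_+$ gives
\beq \label{key}
P(y_+)N_++P(y_-)N_-=O(|\log d|),\qquad N_\pm=\int_{J_\pm}{dy\over(U-c)^2}.
\eeq
Let $\eta\to0$, then $d\to0$, and write $y=y_0+dz$. With $A=U''(y_0)/2$, both $d^3N_+$ and $d^3N_-$ tend to
$$
N=\int_0^\infty{dz\over\bigl(A(z^2-1)-i0\bigr)^2},\qquad |N|={\pi\over4A^2}\ne0 .
$$
To justify the limit, integrate by parts twice near $z=\pm1$, which leaves a logarithm, and use dominated convergence elsewhere. The value of $|N|$ follows by continuation from $\int_0^\infty(z^2+\gamma)^{-2}dz=\frac\pi4\gamma^{-3/2}$.

By (\ref{pressure}), $|P(y_+)-P(y_-)|\lesssim d^3+d\eta$. Hence (\ref{key}) yields
$$
\limsup_{\eta\to0}|P(y_\pm)|\lesssim d^3|\log d| .
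$$
Finally $P(y_\pm)=-i\eta\varphi'(y_\pm)-U'(y_\pm)\varphi(y_\pm)$. Here $\eta\varphi'\to0$ by Corollary \ref{regular}, and $|U'(y_\pm)|\approx d$. The proposition follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{theo}}

By (\ref{evol}),
$$
\partial_\tau\bigl(e^{iU\tau}(\omega-\omega^{modes})\bigr)=-iU''e^{iU\tau}(\psi_1+\psi^{log}).
$$
We integrate the right-hand side over $[\tau,\infty)$, for $y\in K$. The contribution of $\psi_1$ is $O(\tau^{-\kappa})$ by (\ref{tail}).

A term (\ref{psilog}) contributes nothing where $U=c_0$, since $U''\phi_0=0$ there. Elsewhere, an integration by parts bounds its contribution by $C\tau^{-1}|U''\phi_0/(U-c_0)|$. This is $O(\tau^{-1})$, because $\phi_0$ is smooth near $K$.

Hence $e^{iU\tau}(\omega-\omega^{modes})$ has a limit $\omega^\infty$, and (\ref{res2}) holds.

Now let $y$ be near an extremal layer $y_0$. Then $U(y)$ is not an eigenvalue, so the transform of $\omega^{modes}$ is regular at $c=U(y)$. By Abel's theorem,
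$$
\omega^\infty(y)=\lim_{\eta\to0^+}\eta\,\hat\omega(y,U(y)+i\eta)=-i\lim_{\eta\to0^+}\zeta(y,U(y)+i\eta).
$$
Corollary \ref{regular} gives $\omega^\infty(y_0)=0$, and Proposition \ref{depletion} gives (\ref{res3}). \qed


\section{Appendix}

We show that exponential decay of $U-U_+$ and $U''$ cannot replace (A1).

\begin{proposition}
There is a smooth profile with $U(0)=0$ and $U'>0$, for which $U-U_+$ and $U''$ decay exponentially, with the following property. For all but countably many $\alpha$, there is no real eigenvalue, and there are infinitely many eigenvalues with $\Im c>0$.
\end{proposition}

Summing their eigenvectors with small nonzero coefficients gives admissible data which excite infinitely many growing modes. Then (\ref{res1}) fails for every finite sum $\psi^{modes}$.

\begin{proof}
We take the analytic staircase
$$
U=W(0)-W,\qquad W(y)=\exp\Bigl(-\sum_{n\ge1}n\bigl(1+\tanh(n^2(y-n))\bigr)\Bigr).
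$$
Both $W$ and $W''$ are $O(e^{-y^2/2})$. The function $W_n(z)=e^{n(n-1)}W(n+z)$ tends to $1$ on $(-1,0)$ and to $0$ on $(0,\infty)$. With $z_n=-1+1/n$, we have $W_n(z_n)\to1$ and $\int_{-n}^{z_n}W_n^{-2}\to0$.

The polynomial $D(\gamma)=(1-\gamma)^2\cosh\alpha+\gamma^2\sinh\alpha$ has a root with $\Im\gamma<0$ and $\Re\gamma<1$. For $\gamma$ near this root, let $c=U_+-\gamma e^{-n(n-1)}$ and $V=W_n-\gamma$. Then (\ref{xi}) reads $(V^2\xi')'=\alpha^2V^2\xi$.

On $[-n,z_n]$, $|V|\approx W_n$ and $V^2$ stays in a sector of opening less than $\pi$. So the solution with $\xi(-n)=0$ satisfies
$$
|\bar\xi\,V^2\xi'|(z_n)\gtrsim\int_{-n}^{z_n}|V\xi'|^2\ge|\xi(z_n)|^2\Big/\int_{-n}^{z_n}|V|^{-2}.
$$
If we normalize $V^2\xi'(z_n)=1$, then $\xi(z_n)\to0$. For $z\ge z_n$, $V^{\pm2}$ is bounded. Moreover $V$ tends to $1-\gamma$ for $z<0$ and to $-\gamma$ for $z>0$, uniformly for $z\ge1$. Hence the Wronskian of $\xi$ with the decaying solution converges to a nonvanishing multiple of $D(\gamma)$. Hurwitz's theorem gives an unstable eigenvalue for every large $n$, and these tend to $U_+$.

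Now let $c$ be a real eigenvalue. If $c=U_+$, then (\ref{xi}) gives $|\phi|\gtrsim W\int_0^yW^{-2}$, which is unbounded. So $c\ne U_+$. Integrating (\ref{xi}) against $\bar\xi$ shows that there must be a critical layer $y_c>0$ with $\phi(y_c)\ne0$. The flux argument of Lemma \ref{liouville} then gives $U''(y_c)=0$. This leaves countably many $c$. For each of them, $-\alpha^2$ must be one of the countably many eigenvalues of the self-adjoint Dirichlet operator $-\partial_y^2+U''/(U-c)$.
\end{proof}


\end{document}
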